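\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\newcommand{\abc}[3]{$#1 \,|\, #2 \,|\, #3$}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newtheorem{observation}{Observation}

\begin{document}

\title{Short Proofs for Scheduling under Time-of-Use Tariffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Chen, Megow, Rischke, Stougie and Verschae studied preemptive
single-machine scheduling where the objective is the total weighted
completion time plus the price of the time slots used. They proved that
the best slots for a given job sequence can be found in polynomial time,
which solves the unweighted problem, and that the weighted problem has a
polynomial-time approximation scheme (PTAS). We give short, self-contained
proofs of these results. The exact algorithm needs one cost identity, one
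exchange argument and a shortest path computation. The PTAS rests on an
explicit monotone map that sends the sets of unfinished jobs into a small
family. It replaces the structural results that the original proof imports
from scheduling on a machine of varying speed, and gives a better
dependence on the accuracy.
\end{abstract}

\section{Introduction}

When the price of electricity or labor changes over the day, it can pay to
leave a machine idle although jobs are waiting. A scheduler must then
decide when to work as well as what to work on. If the job order is known
and the horizon is short, the first decision is a routine dynamic program
over time slots. A tariff, however, is described by a few intervals whose
lengths are written in binary, and an efficient algorithm cannot inspect
the slots one by one.

Chen, Megow, Rischke, Stougie and Verschae~\cite{CMRSV} overcame this
difficulty, and also showed how to choose a nearly optimal order for
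weighted jobs. The purpose of this paper is to prove both results by
simpler means and in the same generality.

\subsection{Problem definition}

An instance consists of jobs $J=\{1,\dots,n\}$ with positive integer
processing times $p_j$ and rational weights $w_j\ge0$, and a partition of
the horizon $[0,d_K)$ into consecutive intervals $I_k=[s_k,d_k)$,
$k=1,\dots,K$, with integer endpoints. Each of the $L_k:=d_k-s_k$ unit
slots of $I_k$ has the rational tariff $e_k\ge 0$. We write $p(S)$ and
$w(S)$ for the total processing time and weight of a job set $S$, and
assume $P:=p(J)\le d_K$. Jobs of length zero would add nothing: they finish
at time $0$ or, in a prescribed sequence, with their predecessor, which can
take over their weight.

The jobs are to be processed preemptively on one machine. A slot is
\emph{utilized} if any processing takes place in it, and the
\emph{utilization cost} $E$ is the total tariff of these slots. The problem
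\abc{1}{pmtn}{\sum w_jC_j+E} is to minimize $\sum_j w_jC_j+E$, where $C_j$
is the completion time of job~$j$.

Given a schedule, number the jobs in order of completion and put
$P_j:=p_1+\dots+p_j$. Let $c(q)$ be the end of the $q$-th utilized slot,
with $c(0):=0$. Then $C_j\ge c(P_j)$, and running the jobs one after
another in the first $P$ utilized slots gives
\begin{equation}\label{eq:normal}
  C_j=c(P_j)\qquad\text{for all } j.
\end{equation}
It therefore suffices to consider schedules given by a job sequence and a
set of $P$ slots.

\subsection{Related work}

Wan and Qi~\cite{WQ} studied slot costs in non-preemptive scheduling. For
the preemptive problem, Kulkarni and Munagala~\cite{KM} used universal
sequences~\cite{Epstein} to obtain a pseudo-polynomial $4$-approximation,
which is exact for equal weights. With arbitrary weights the problem is
strongly NP-hard~\cite{WSC}. Later work on preemptive scheduling with
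time-dependent prices, such as~\cite{PR,CDKR}, treats release dates and
deadlines in place of a completion-time objective.

Our Theorems~\ref{thm:unweighted}--\ref{thm:ptas} are Theorems~1--3 of Chen
et al.~\cite{CMRSV}, with explicit running times added. We know of no
proofs other than theirs; all comparisons refer to the arXiv version of
their paper. Their exact algorithm cuts a schedule into regions at split
points. In each region it guesses a distinguished job and a tariff
threshold, and reconstructs the schedule from one or both ends. The
analysis takes six lemmas, a case distinction on the position of a
partially utilized interval, and a makespan algorithm as a subroutine.
Their PTAS is a dynamic program over job sets, utilization budgets and
average scheduling costs. Its state space becomes polynomial through three
lemmas of Megow and Verschae~\cite{MV}, on light jobs, on localization and
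on a compact search space.

\subsection{Our contribution}

In Section~\ref{sec:exact} we describe a schedule by the amount of work
done at the end of each tariff interval, and charge the waiting cost to the
idle slots. The objective is then linear away from job boundaries, so a
single exchange yields a threshold rule. The main observation is that this
rule is an \emph{injective} map on amounts of work. It can thus be followed
in both directions, which leaves polynomially many candidate states.
Distinguished jobs, the case distinction and the makespan subroutine are no
longer needed. The idea of guessing a threshold and working from both ends
of a region is due to~\cite{CMRSV}. That at most one period between two
breakpoints is partially used is a classical pattern in lot
sizing~\cite{FK,Swoveland}.

In Section~\ref{sec:ptas} we split the jobs once, before any schedule is
considered, into the longest few of each weight and the rest. One fixed
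order serves for all of the rest. The reduction of the state space then
becomes the single formula~\eqref{eq:phi}, with no localization and no
successive transformations of a schedule. The dynamic program needs one
budget and no average costs. We owe to Megow and Verschae~\cite{MV}, who
build on~\cite{Afrati}, the aim of a small family of job sets, the weight
classes, and the use of Smith's rule~\cite{Smith} for light jobs on a
weight axis. Computing earliest finishing times under a budget is
from~\cite{CMRSV}, and we round budgets as for restricted shortest
paths~\cite{Hassin}.

None of our proofs relies on a cited result. We do not revisit the makespan
theorem of~\cite{CMRSV}, whose proof is already short.

\section{An exact algorithm for total completion time}
\label{sec:exact}

This section proves the following result.

\begin{theorem}\label{thm:unweighted}
The problem \abc{1}{pmtn}{\sum C_j+E} is solvable in polynomial time.
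\end{theorem}

The order of the jobs is settled by a standard fact.

\begin{observation}\label{obs:spt}
Rearranging jobs of equal weight among their positions, in any order of
non-decreasing processing time, does not increase the cost of a schedule.
\end{observation}

Indeed, the slots and the weight in each position stay the same, and no
$P_j$ in~\eqref{eq:normal} increases. Theorem~\ref{thm:unweighted}
therefore follows by applying the next theorem to the jobs sorted by
processing time.

\begin{theorem}\label{thm:sequence}
For every instance of \abc{1}{pmtn}{\sum w_jC_j+E} and every job sequence,
an optimal set of slots for that sequence can be computed in polynomial
time, using $O(n^4K^5)$ arithmetic operations.
\end{theorem}

Let the sequence be $(1,\dots,n)$. If $x_k$ slots of $I_k$ are utilized, we
may take them to be the first $x_k$. A schedule is thus given by its
\emph{profile}, the integers $X_k:=x_1+\dots+x_k$, subject only to
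\[
  X_0=0,\qquad X_K=P,\qquad 0\le x_k=X_k-X_{k-1}\le L_k .
\]
For $q\in\mathbb Z$ define
\[
  W(q):=\sum_{j:\,P_j>q}w_j \qquad\text{and}\qquad r_k(q):=e_k-W(q).
\]
Here $W(q)$ is the unfinished weight after $q$ units of work. It is
non-increasing in $q$, so $r_k$ is non-decreasing.

\begin{lemma}\label{lem:cost}
The cost of a profile is
\begin{equation}\label{eq:cost}
  \sum_{j=1}^n w_jP_j+\sum_{k=1}^K\bigl(L_kW(X_k)+r_k(X_k)\,x_k\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The completion time $C_j$ is $P_j$ plus the number of idle slots
before~$C_j$. The $L_k-x_k$ idle slots of $I_k$ precede $C_j$ if $X_k<P_j$,
and follow it otherwise. Hence
$\sum_j w_jC_j=\sum_jw_jP_j+\sum_k(L_k-x_k)W(X_k)$. Now add
$E=\sum_ke_kx_k$. \qed
\end{proof}

Let $A:=\{0\}\cup\{P_j-1,P_j: j\in J\}$. By the definition of $W$,
\begin{equation}\label{eq:flat}
  W(q-1)=W(q)=W(q+1)\qquad\text{for all } q\notin A.
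\end{equation}
Away from $A$ the cost is therefore linear, and work should go to the
intervals with small $r_k$. To break ties we use the \emph{keys}
$\kappa_k(q):=(r_k(q),k)$, compared lexicographically. Since $W$ takes at
most $n+1$ values, the set $\Theta$ of all keys has at most $(n+1)K$
elements.

For a threshold $\theta\in\Theta$, consider the rule that fills an interval
if its key is below $\theta$ and leaves it empty otherwise. If $q$ units of
work are done at the end of $I_k$, then under this rule the amount done at
its start is
\[
  \beta_k^\theta(q):=
  \begin{cases}
    q-L_k &\text{if }\kappa_k(q)<\theta,\\
    q     &\text{otherwise.}
  \end{cases}
\]
If the first case applies to $q$, it applies to every smaller integer. So
$\beta^\theta_k$ is strictly increasing, and in particular injective.

Call a pair $(k,q)\in\{0,\dots,K\}\times\mathbb Z$ a \emph{state} in
\emph{layer} $k$, and call it an \emph{anchor} if $q\in A$. For fixed
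$\theta$, join every state $(k,q)$ with $k\ge1$ to
$(k-1,\beta_k^\theta(q))$. By injectivity, each state has at most one
neighbor in each adjacent layer. The components of this graph are thus
paths that meet each layer at most once. We call them
\emph{$\theta$-tracks}. A state is a \emph{candidate} if, for some
$\theta\in\Theta$, its $\theta$-track contains an anchor.

\begin{lemma}\label{lem:tracks}
There is an optimal profile whose states $(k,X_k)$ are all candidates.
\end{lemma}

\begin{proof}
Among the optimal profiles, take one that maximizes $\sum_kX_k$. Its first
and last states are anchors. Let $(a,X_a)$ and $(b,X_b)$, $a<b$, be
consecutive anchors of the profile. Give each interval $I_k$ with
$a<k\le b$ the key $\kappa_k(X_k)$; these keys are distinct. Among these
intervals, let $I_m$ be the one of smallest key that is not full. If all
are full, let it be the one of largest key. Put $\theta:=\kappa_m(X_m)$.
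The intervals with key below $\theta$ are full.

We claim that those with key above $\theta$ are empty. Suppose that $I_h$
has such a key and $x_h>0$. Then $I_m$ is not full, so we can decrease
$x_h$ by one and increase $x_m$ by one. This changes $X_k$ only for
$\min\{h,m\}\le k<\max\{h,m\}$, and only by one. For these $k$ we have
$a<k<b$ and hence $X_k\notin A$. By~\eqref{eq:flat}, no value $W(X_k)$
changes. By~\eqref{eq:cost}, the cost changes by
$r_m(X_m)-r_h(X_h)\le0$. Optimality forces equality, and the order of the
keys then gives $m<h$. But in that case $\sum_kX_k$ has increased, a
contradiction.

Thus $X_{k-1}=\beta_k^\theta(X_k)$ for all $a<k\le b$ with $k\ne m$. The
states with $a\le k<m$ lie on the $\theta$-track of $(a,X_a)$, and those
with $m\le k\le b$ lie on the $\theta$-track of $(b,X_b)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sequence}]
There are $O(nK)$ thresholds and $O(nK)$ anchors. For each pair we trace
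the track through the anchor. A step backwards applies $\beta_k^\theta$,
and a step forwards from $(k-1,q)$ tests the two possible neighbors $(k,q)$
and $(k,q+L_k)$. This lists all candidates, $O(n^2K^2)$ in each layer.

Form an acyclic digraph on the candidates with an arc from $(k-1,q')$ to
$(k,q)$ whenever $0\le q-q'\le L_k$, of length $L_kW(q)+r_k(q)(q-q')$.
Every path from $(0,0)$ to $(K,P)$ is a profile. By Lemma~\ref{lem:cost},
its length is its cost minus the constant $\sum_jw_jP_j$. By
Lemma~\ref{lem:tracks}, some such path is an optimal profile, so a shortest
path is optimal. The digraph has $O(n^4K^5)$ arcs, and all numbers involved
have polynomial encoding length. \qed
\end{proof}

\section{An approximation scheme for total weighted completion time}
\label{sec:ptas}

We now let the algorithm choose the sequence for arbitrary weights.

\begin{theorem}\label{thm:ptas}
The problem \abc{1}{pmtn}{\sum w_jC_j+E} has a PTAS. For $0<\eps\le1/2$,
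it finds a $(1+\eps)$-approximate schedule in time
$2^{O(\log^2(1/\eps)/\eps)}$ times a polynomial in the input size whose
degree does not depend on $\eps$.
\end{theorem}

We first show how to optimize when the sets of unfinished jobs come from a
given family. We then construct a small family that suffices.

\subsection{Preliminaries}

We may assume that $1/\eps$ is an integer. We may also assume that some
weight is positive, since otherwise Theorem~\ref{thm:sequence} solves the
problem with any sequence. Scale weights and tariffs by a common factor so
that the least positive weight is~$1$, and round the positive weights up to
powers of $1+\eps$. This multiplies the cost of each schedule by a factor
between $1$ and $1+\eps$. From now on we use the rounded weights.

The jobs of one weight form a \emph{class}. List each class by
non-increasing processing time. A job set is \emph{closed} if it meets
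every class in a prefix of its list. By Observation~\ref{obs:spt}, some
optimal schedule processes every class in reverse list order. In that
schedule the set of unfinished jobs is always closed.

Let $E(q,t',t)$ be the total tariff of the $q$ cheapest slots in $[t',t)$,
or $\infty$ if there are fewer than $q$ slots. It can be computed by
sorting the tariff intervals, and it does not increase when $[t',t)$ is
enlarged.

\subsection{A dynamic program for a given family}

Let $\F$ be a family of job sets that contains $J$ and $\emptyset$. A
\emph{plan} consists of sets
$J=T_0\supsetneq T_1\supsetneq\dots\supsetneq T_\ell=\emptyset$ in $\F$
and integers $0=t_0\le t_1\le\dots\le t_\ell\le d_K$. Its \emph{value} is
\begin{equation}\label{eq:plan}
  \sum_{i=1}^{\ell}\Bigl(E\bigl(p(T_{i-1}\setminus T_i),t_{i-1},t_i\bigr)
   +w(T_{i-1}\setminus T_i)\,t_i\Bigr).
\end{equation}
A plan of finite value gives a schedule that costs at most this value: run
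the jobs of $T_{i-1}\setminus T_i$, in any order, in the cheapest slots of
$[t_{i-1},t_i)$.

\begin{lemma}\label{lem:dp}
Let $V$ be the least value of a plan. A plan of value at most $(1+\eps)V$
can be found in time polynomial in $|\F|$, $1/\eps$ and the input size.
\end{lemma}

\begin{proof}
We have $1\le V\le d_K(w(J)+\max_ke_k)$. By trying all powers of two in
this range and keeping the best result, we may assume that we know $V'$
with $V'\le V<2V'$. Put $\delta:=\eps V'/(2n)$ and $N:=4n/\eps+2n$.

For $T\in\F$ and $b\in\{0,\dots,N\}$ we compute a time $\tau(T,b)$ by which
$J\setminus T$ can be finished with budget $b\delta$. Set $\tau(J,b):=0$.
For the other sets, in order of decreasing size, let $\tau(T,b)$ be the
least integer $t\le d_K$ such that
\[
  \tau(T',b_0)\le t,\qquad
  E\bigl(p(T'\setminus T),\tau(T',b_0),t\bigr)\le b_1\delta,\qquad
  w(T'\setminus T)\,t\le b_2\delta
\]
for some $T'\supsetneq T$ in $\F$ and non-negative integers with
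$b_0+b_1+b_2=b$. If there is no such $t$, set $\tau(T,b):=\infty$. For each
choice of $T',b_0,b_1,b_2$, binary search finds the least $t$ that meets
the first two conditions, and we test the third for this $t$. So the table
is computed within the stated time. If $\tau(\emptyset,b)$ is finite,
backtracking gives a plan of value at most $b\delta$. We use the least
such~$b$.

Take a plan of value $V$ and round each of the $2\ell\le2n$ terms
in~\eqref{eq:plan} up to a multiple of $\delta$. Let $z_i\delta$ be the sum
of the rounded terms with index at most $i$. Then
$z_\ell\le V/\delta+2n\le N$. Since an earlier start does not increase $E$,
induction on $i$ gives $\tau(T_i,z_i)\le t_i$. The plan returned therefore
has value at most $z_\ell\delta\le V+2n\delta\le(1+\eps)V$. \qed
\end{proof}

\subsection{A small family of job sets}

Let $H$ consist of all jobs of weight zero and the first $1/\eps^2$ jobs of
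every other class, or the whole class if it is smaller. Put
$R:=J\setminus H$ and $H(y):=\{j\in H: w_j\le y\}$. This split has two
properties. First, the light jobs of $H$ weigh little in total:
\begin{equation}\label{eq:tail}
  w(H(y))\le\frac{y}{\eps^2}\sum_{i\ge0}(1+\eps)^{-i}
          =\frac{(1+\eps)\,y}{\eps^3}.
\end{equation}
Second, a closed set that contains a job of $R$ also contains $1/\eps^2$
other jobs of the same weight. Hence
\begin{equation}\label{eq:light}
  w_j\le\eps^2w(S)\qquad\text{for every closed $S$ and all } j\in S\cap R.
\end{equation}

To order $R$, we place its jobs without overlap on an auxiliary axis
$[0,\infty)$, where job $j$ has length $w_j$ and is released at $w_j/\eps$.
Whenever the axis is free and some released job is waiting, start a waiting
job of largest ratio $p_j/w_j$ and run it to its end. Let $G(y)$ be the set
of jobs started strictly before $y$. Every $G(y)$ is a prefix of the order
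in which the jobs start. A job started at $s$ has $w_j\le\eps s$ and so
ends by $(1+\eps)s$. Consequently,
\begin{equation}\label{eq:greedy}
  w(G(y))\le(1+\eps)\,y.
\end{equation}

\begin{lemma}\label{lem:greedy}
Let $D\subseteq R$ and $B\ge0$ satisfy $w_j\le\eps^2B$ for all $j\in D$.
Then $G:=G(w(D)+2\eps B)$ satisfies $p(G)\ge p(D)$.
\end{lemma}

\begin{proof}
Put $y:=w(D)+2\eps B$. We may assume $D\not\subseteq G$. Let
$j\in D\setminus G$ have the largest ratio $\rho=p_j/w_j$. This job is
released and waiting throughout $[\eps B,y)$. So the axis is busy there,
and the set $G'\subseteq G$ of jobs started in $[\eps B,y)$ has all its
ratios at least~$\rho$. Jobs started before $\eps B$ end by $2\eps B$.
Hence $G'$ covers $[2\eps B,y)$, and $w(G')\ge w(D)$. It follows that
$w(G'\setminus D)\ge w(D\setminus G')\ge w(D\setminus G)$, and therefore
\[
  p(G\setminus D)\ge\rho\,w(G'\setminus D)\ge\rho\,w(D\setminus G)
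  \ge p(D\setminus G).
\]
Add $p(G\cap D)$ to both ends. \qed
\end{proof}

For a closed set $S$ we now define
\begin{equation}\label{eq:phi}
  \varphi(S):=(S\cap H)\;\cup\;H\bigl(\eps^4w(S)\bigr)\;\cup\;
              G\bigl(w(S\cap R)+2\eps\,w(S)\bigr).
\end{equation}
That is, we keep $S\cap H$, add the negligible jobs of $H$, and replace
$S\cap R$ by a prefix of the fixed order.

\begin{lemma}\label{lem:family}
Let $\gamma:=(1+\eps)(1+3\eps)$. For closed sets $S$ and $S'$,
\begin{enumerate}
\item[(i)] $S\subseteq S'$ implies $\varphi(S)\subseteq\varphi(S')$;
\item[(ii)] $p(\varphi(S))\ge p(S)$;
\item[(iii)] $w(\varphi(S))\le\gamma\,w(S)$.
\end{enumerate}
Moreover, $\emptyset$, $J$ and all sets $\varphi(S)$ belong to a family
$\F$ of size at most $2^{O(\log^2(1/\eps)/\eps)}\,n^2$, which can be listed
in time polynomial in this bound and the input size.
\end{lemma}

\begin{proof}
Each of the three sets in~\eqref{eq:phi} grows with $S$, which gives~(i).
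Put $B:=w(S)$. By~\eqref{eq:light}, Lemma~\ref{lem:greedy} applies to
$D=S\cap R$, and adding $p(S\cap H)$ gives~(ii). For~(iii), we obtain
from~\eqref{eq:tail} and~\eqref{eq:greedy} that
\[
  w(\varphi(S))\le w(S\cap H)+(1+\eps)\eps B
     +(1+\eps)\bigl(w(S\cap R)+2\eps B\bigr)\le\gamma B.
\]

Let $\F$ consist of all unions $U\cup G$ of the following kind. The set $G$
is one of the at most $n+1$ prefixes of the order on $R$. The set
$U\subseteq H$ is closed, and is either empty or contains $H(\eps^4v)$,
where $v$ is the largest weight in $U$. Clearly $\emptyset,J\in\F$. Also
$\varphi(S)\in\F$, because $\varphi(S)\cap H$ is closed, contains
$H(\eps^4B)$, and has no job heavier than $B$.

A non-empty $U$ is determined by $v$ and by the number of its jobs in each
class with weight in $(\eps^4v,v]$. There are at most $n$ choices for $v$.
For each, there are $O(\log(1/\eps)/\eps)$ such classes and at most
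$1+1/\eps^2$ choices per class. Enumerating these choices lists $\F$ and
proves the size bound. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:ptas}]
We apply Lemma~\ref{lem:dp} to the family of Lemma~\ref{lem:family}. It
remains to exhibit a good plan. Take an optimal schedule of the
form~\eqref{eq:normal} in which the sets $S_i:=\{i+1,\dots,n\}$ are closed.
Put
\[
  T_i:=\varphi(S_i)\quad(0\le i<n),\qquad T_n:=\emptyset,\qquad
  t_i:=c\bigl(P-p(T_i)\bigr)\quad(0\le i\le n).
\]
By~(i), the sets $T_i$ form a decreasing chain. By~(ii), $T_0=J$ and
$t_i\le c(P_i)=C_i$ for $i\ge1$. A step with $T_i=T_{i-1}$ has
$t_i=t_{i-1}$ and contributes nothing to~\eqref{eq:plan}, so omitting such
steps leaves a plan of the same value.

The optimal schedule utilizes exactly $p(T_{i-1}\setminus T_i)$ slots in
$[t_{i-1},t_i)$. Hence the terms $E(\cdot)$ in~\eqref{eq:plan} add up to at
most its utilization cost. For the other terms, put $C_0:=0$. Summation by
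parts and~(iii) give
\begin{align*}
  \sum_{i=1}^n w(T_{i-1}\setminus T_i)\,t_i
  &\le\sum_{i=1}^n\bigl(w(T_{i-1})-w(T_i)\bigr)C_i
   =\sum_{i=1}^n w(T_{i-1})(C_i-C_{i-1})\\
  &\le\gamma\sum_{i=1}^n w(S_{i-1})(C_i-C_{i-1})
   =\gamma\sum_{i=1}^n w_iC_i .
\end{align*}
So some plan has value at most $\gamma$ times the optimum. Rounding the
weights and Lemma~\ref{lem:dp} each lose a further factor $1+\eps$. The
overall ratio is at most $(1+\eps)^2\gamma\le(1+\eps)^6$, and dividing
$\eps$ by a constant completes the proof. \qed
\end{proof}

\section{Conclusion}

Both algorithms search for a path through a short, explicit list of states.
For a fixed sequence the list is short because the threshold rule is
injective. For the weighted problem it is short because a monotone map
replaces every chain of closed sets by a chain in one small family. That
family depends only on the jobs and on $\eps$, and the tariffs enter the
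search only through $E(q,t',t)$. The same construction may therefore be
useful for other ways of pricing machine time.

\end{document}
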